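\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newenvironment{pf}{\noindent{\em Proof.} }{\hfill$\Box$\medskip}

\title{\sc On the Recognition of Toric Fano $d$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smooth toric Fano variety can be given by the matrix of vertices of its
Fano polyhedron or by the list of its primitive relations. We determine, in
every dimension, which lists of relations occur: they are characterized by
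three elementary axioms which can be checked in polynomial time. For
matrices the situation is different. We prove that recognizing the vertex
matrices of Fano polyhedra is coNP-complete, even among totally unimodular
matrices. Hence, unless ${\rm NP}={\rm coNP}$, smooth toric Fano varieties
cannot all be generated by short sequences of efficiently checkable
constructions. We also show that computing their Euler number is \#P-hard,
and that their isomorphism problem is equivalent to graph isomorphism.
\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

A toric Fano $d$-fold is a smooth projective toric variety of dimension $d$
over $\mathbb C$ with ample anticanonical class. Up to isomorphism, these
varieties correspond to {\em Fano polyhedra}, that is, lattice polytopes in
$\R^d$ with the origin in the interior such that the vertices of each facet
form a lattice basis.

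There are $18$ of them for $d=3$ \cite{bat1,wat}. The list for $d=4$ is due
to Batyrev \cite{bat4}, and has $124$ entries after an addition by Sato
\cite{sato}. Further dimensions were treated by computer by Kreuzer and Nill
\cite{kn} and by {\O}bro \cite{obro}. In arbitrary dimension one knows the
varieties of Picard number $2$ and $3$ \cite{kl,bat5}, those whose
polyhedron has two opposite facets \cite{vk,ewald}, and those with the
largest possible Picard number \cite{cas}. The classification is a decidable
problem in each dimension; see \cite{moraga} for a recent discussion.

The lists grow quickly with $d$. A classification in all dimensions
therefore has to be a rule which says what occurs, and there are two natural
kinds of rule. One may look for axioms, or one may look for a theorem which
generates all Fano polyhedra from basic ones by explicit constructions.
Seymour's theorem \cite{sey} does the latter for totally unimodular
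matrices. In this paper we give a rule of the first kind and an obstruction
to rules of the second kind.

Batyrev \cite{bat4} pointed out that the matrix of vertices is a poor
description of a Fano polyhedron, because it hides the faces and makes
isomorphisms hard to detect. He worked instead with {\em primitive
collections} and {\em primitive relations}. Our results measure the
difference between the two descriptions.

\medskip

i) A list of relations is the list of all primitive relations of a Fano
polyhedron if and only if it satisfies three axioms (Theorem~\ref{axioms}).
The main one concerns only two relations at a time. No fan, triangulated
sphere or convex hull has to be constructed.

ii) The primitive relations can be computed from the matrix of vertices in
time polynomial in the size of the input and the output
(Theorem~\ref{algorithm}).

iii) It is coNP-complete to decide whether a given totally unimodular matrix
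is the matrix of vertices of a Fano polyhedron (Theorem~\ref{conp}). Unless
${\rm NP}={\rm coNP}$, this excludes an analogue of Seymour's theorem for
toric Fano $d$-folds (Corollary~\ref{nogo}).

iv) For matrices which are known to define Fano polyhedra, counting the
facets is \#P-hard (Theorem~\ref{sharp}).

v) In both descriptions, the isomorphism problem is polynomially equivalent
to graph isomorphism (Theorem~\ref{gi}).

\medskip

These results fall short of a classification in the strongest sense. We do
not list the solutions of the axioms, and the obstruction in iii) rests on a
standard hypothesis of complexity theory. We also do not settle Ewald's
conjecture that every Fano polyhedron embeds in the cube $[-1,1]^d$ (see
\cite{ewald,tu}).

The proofs use several known ideas. That primitive relations form a
Gr\"obner basis goes back to \cite{batq}, and the connection between
unimodular triangulations and squarefree initial ideals is explained in
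\cite{sturm}. Our second axiom is the criterion of Buchberger, and ii) is a
form of his algorithm. What i) adds is that a single linear condition then
forces the quotient to be a lattice and the fan to be complete. The
polyhedra in iii) and iv) come from the toric quiver varieties studied by
Altmann and Hille \cite{ah}. For general polytopes, hardness of degeneracy
testing and of vertex counting was shown in \cite{ckm,dyer}, and isomorphism
problems were studied in \cite{ks,bdprs}. For Fano polyhedra no numerical
parameters are available, since all facets of the dual polytope lie at
distance one from the origin. We encode the parameters in multiplicities of
arrows.

\section{Systems of primitive relations}

\subsection{Fano polyhedra}

We put $\N=\{0,1,2,\dots\}$. For a finite set $V$ and $a\in\R^V$ we write
$|a|=\sum_{v}a_v$. We denote by $1_I\in\N^V$ the indicator vector of a
subset $I\subset V$.

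\begin{dfn}{\rm
An integral $d\times n$-matrix $M$ is {\bf admissible} if its columns are
distinct and are the vertices of a $d$-dimensional polytope $P$ with $0$ in
its interior. It is a {\bf Fano matrix}, and $P$ is a {\bf Fano polyhedron},
if moreover the vertices of every facet of $P$ form a basis of $\Z^d$.}
\end{dfn}

Admissibility can be tested in polynomial time by linear programming. For a
facet $F$ of $P$ we denote by $m_F$ the linear form which equals $1$ on $F$.
We identify a face with its set of vertices, and count the empty set as a
proper face.

\begin{lem}\label{unique}
Let $P$ be a Fano polyhedron with vertex set $V$, and let $w\in\Z^d$. There
is exactly one $c\in\R^V_{\ge0}$ supported on a proper face with
$\sum c_vv=w$. It is integral, and $|c|<|a|$ for every other
$a\in\R_{\ge0}^V$ with $\sum a_vv=w$.
\end{lem}

\begin{pf}
The cones over the proper faces form a complete regular fan. This gives
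existence, uniqueness and integrality. Choose a facet $F\supset\supp c$.
Then $|a|\ge m_F(w)=|c|$, with equality only if $\supp a\subset F$.
\end{pf}

In particular, the only lattice points of $P$ are $0$ and the vertices.

\begin{dfn}{\rm \cite{bat5,bat4}
A {\bf primitive collection} of a Fano polyhedron is a minimal subset
$I\subset V$ which is not contained in a proper face. Let $c_I\in\N^V$ be
the vector given by \ref{unique} for $w=\sum_{v\in I}v$. The pair $(I,c_I)$,
also written as
\[ \sum_{v\in I}v=\sum_{v\in V}(c_I)_v\,v, \]
is the {\bf primitive relation} of $I$.}
\end{dfn}

\subsection{Three axioms}

Now let $V$ be an abstract nonempty finite set.

\begin{dfn}{\rm
A {\bf system of relations} $\cR$ on $V$ is a family of subsets
$I\subset V$ with at least two elements, called {\bf collections}, together
with a vector $c_I\in\N^V$ for each of them. We put $r_I=1_I-c_I$ and denote
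by $L(\cR)\subset\Z^V$ the lattice generated by the $r_I$.

If $a\in\N^V$ and $\supp a$ contains a collection $I$, the passage from $a$
to $a-r_I$ is called a {\bf step}. A vector $a\in\N^V$ is {\bf reduced} if
its support contains no collection.}
\end{dfn}

\begin{theo}\label{axioms}
A system $\cR$ is the system of all primitive relations of a Fano polyhedron
with vertices indexed by $V$ if and only if the following conditions hold:

{\rm (A1)} no collection contains another one, every $c_I$ is reduced, and
$|c_I|<|I|$;

{\rm (A2)} for any two distinct collections $I,J$ with
$I\cap J\ne\emptyset$, the vectors
\[ 1_{J\setminus I}+c_I\qquad\mbox{and}\qquad 1_{I\setminus J}+c_J \]
can be transformed by steps into a common vector;

{\rm (A3)} $L(\cR)$ contains a vector with all coordinates positive.

In this case the polyhedron is the convex hull of the image of $V$ in the
lattice $\Z^V/L(\cR)$. The three conditions can be checked in polynomial
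time.
\end{theo}

\begin{lem}\label{normal}
Assume {\rm (A1)} and {\rm (A2)}. Then all maximal sequences of steps
starting at $a\in\N^V$ end at the same reduced vector $\nu(a)$. Moreover,
$\nu(ka)=k\nu(a)$ for all $k\in\N$.
\end{lem}

\begin{pf}
A step decreases $|a|$, so every sequence of steps is finite. A sequence of
steps remains one after a fixed vector of $\N^V$ is added to all its terms.

Suppose that $\supp a$ contains two distinct collections $I$ and $J$. If
they are disjoint, then both $a-r_I$ and $a-r_J$ lead in one step to
$a-r_I-r_J$. Otherwise write $a=1_{I\cup J}+a'$ with $a'\in\N^V$. Adding
$a'$ to the sequences in (A2), we see again that $a-r_I$ and $a-r_J$ lead to
a common vector. The first statement now follows by induction on $|a|$, as
in Newman's lemma \cite{new}.

Reducing the $k$ summands of $ka$ one after another, we arrive at
$k\nu(a)$. This vector is reduced, because being reduced depends only on the
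support.
\end{pf}

\begin{lem}\label{group}
Assume {\rm (A1)--(A3)}. Then $N=\Z^V/L(\cR)$ has no torsion, and every
element of $N$ is the class of exactly one reduced vector.
\end{lem}

\begin{pf}
Let $\sim$ be the equivalence relation on $\N^V$ generated by steps. It is
compatible with addition, so $S=\N^V/\!\sim$ is a commutative monoid. By
\ref{normal}, every class contains exactly one reduced vector.

Let $r\in L(\cR)$ have positive coordinates, and write
$r=\pm r_{I_1}\pm\dots\pm r_{I_t}$. For large $k$ all vectors
\[ kr\pm r_{I_1}\pm\dots\pm r_{I_j}\qquad(0\le j\le t) \]
have positive coordinates. Two consecutive ones therefore differ by a step,
in one direction or the other. Hence $kr\sim(k+1)r$. By \ref{normal} we get
$k\nu(r)=(k+1)\nu(r)$, and so $r\sim0$.

Every generator $v\in V$ occurs in $r$, so every generator is invertible in
$S$. Thus $S$ is an abelian group in which the relations $r_I=0$ hold. The
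natural maps $S\to N$ and $N\to S$ are then inverse to each other. Finally,
if $ka\sim0$ with $k>0$, then $k\nu(a)=0$, and so $a\sim0$.
\end{pf}

\noindent
{\em Proof of Theorem \ref{axioms}.}
Let $\cR$ be the system of primitive relations of a Fano polyhedron. A
vector is reduced exactly when it is supported on a proper face, so (A1)
follows from \ref{unique}. Steps preserve the sum $\sum a_vv$. By
\ref{unique}, two vectors of $\N^V$ with the same sum lead to the same
reduced vector. This proves (A2). It also shows that $L(\cR)$ is the lattice
of all linear relations among the vertices. Since $0$ is an interior point,
(A3) follows.

Conversely, assume (A1)--(A3), and let $N\cong\Z^d$ be the lattice of
\ref{group}. We use the same letter for $v\in V$ and its class in $N$. These
classes are distinct and nonzero, because $0$ and all $1_{\{v\}}$ are
reduced. Let $K$ be the family of subsets of $V$ which contain no
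collection. For $F\in K$ let $\sigma(F)\subset N\otimes\R$ be the cone
generated by $F$. Lemma \ref{group} has the following consequences.

(a) Each $F\in K$ is linearly independent. Indeed, the positive and the
negative part of a nonzero integral relation would be distinct reduced
vectors with the same class.

(b) If $w\in N\cap\sigma(F)$, then the reduced vector of $w$ is supported on
$F$. Indeed, this is true for a positive multiple of $w$, and
$\nu(ka)=k\nu(a)$.

(c) One has $\sigma(F)\cap\sigma(F')=\sigma(F\cap F')$. This follows from
(b), since the intersection is a rational cone.

(d) The cones $\sigma(F)$ cover $N$, and hence $N\otimes\R$.

So these cones form a complete simplicial fan. Every maximal $F\in K$ has
$d$ elements, and by (b) it is a basis of $N$.

Fix a maximal $F\in K$, let $m_F$ be the linear form equal to $1$ on $F$,
and let $v\in V\setminus F$. For large $k$ the class of
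$a=k\,1_F+1_{\{v\}}$ lies in $\sigma(F)$. The vector $a$ is not reduced,
because $F$ is maximal. Using (b), we obtain
\[ kd+m_F(v)=|\nu(a)|<|a|=kd+1 . \]
Thus $m_F(v)<1$, and $F$ is the vertex set of a facet of
$P=\operatorname{conv}V$. The cones over these facets cover $N\otimes\R$.
Therefore $0$ is an interior point of $P$, and $P$ has no other facets. So
$P$ is a Fano polyhedron whose proper faces are the members of $K$. By (A1),
its primitive relations are exactly the pairs $(I,c_I)$.

It remains to explain the test. Condition (A1) is checked directly, and (A3)
is a linear program. For (A2) we apply steps to both vectors, in any order,
until they are reduced. This takes at most $|V|$ steps for each vector. If
the results agree for every pair, then (A2) holds. If (A2) holds, then they
agree by \ref{normal}.
\hfill$\Box$

\begin{rem}{\rm
Neither (A2) nor (A3) can be omitted. The single relation $x+y=z$ satisfies
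(A1) and (A2) and describes the blow-up of the affine plane. The six
relations $x_{i-1}+x_{i+1}=x_i$ $(i\in\Z/6)$ satisfy (A1) and (A3). Here the
collections $\{x_1,x_3\}$ and $\{x_3,x_5\}$ give the distinct reduced
vectors $x_2+x_5$ and $x_1+x_4$. This failure of (A2) exhibits two of the
three missing primitive collections of the hexagon.}
\end{rem}

\subsection{From the vertices to the relations}

A Fano polyhedron may have few primitive collections and exponentially many
facets. The following algorithm never lists the facets.

\begin{dfn}{\rm
Let $M$ be an admissible matrix. An {\bf obstruction} is a minimal set of
columns which is not contained in a proper face of their convex hull. We
denote the number of obstructions by $\kappa(M)$.}
\end{dfn}

\begin{theo}\label{algorithm}
There is an algorithm which decides whether an admissible matrix $M$ is a
Fano matrix and, if so, lists all primitive relations. Its running time is
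polynomial in $\kappa(M)$ and the bit size of $M$.
\end{theo}

\begin{pf}
Let $V$ be the set of columns. Whether a subset of $V$ lies in a proper face
is a linear program. If it does not, we find an obstruction in it by
deleting elements one at a time.

We build a system $\cR$ whose collections are obstructions. To add an
obstruction $I$, we compute a vector $c_I\in\R^V_{\ge0}$ which minimizes
$|c|$ subject to $\sum c_vv=\sum_{v\in I}v$. By complementary slackness its
support lies in a proper face. We reject $M$ unless $c_I$ is integral and
$|c_I|<|I|$. Thus $\cR$ always satisfies (A1).

{\sc Step 1.} Find one facet $F$, and reject $M$ unless $F$ is a basis of
$\Z^d$. For each $v\notin F$, add an obstruction $I_v\subset F\cup\{v\}$. It
contains $v$. The function $h=1-m_F$ vanishes on $F$ and is positive on
$V\setminus F$, and
\[ h(v)-\sum_u(c_{I_v})_u\,h(u)=|I_v|-|c_{I_v}|>0 . \]
Hence $c_{I_v}$ involves only columns $u$ with $h(u)<h(v)$. So the
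projections of the vectors $r_{I_v}$ to $\Z^{V\setminus F}$ form a
unitriangular matrix. The projection
$\Z^V\cap\ker M\to\Z^{V\setminus F}$ is injective. Therefore
$L(\cR)=\Z^V\cap\ker M$ from now on. In particular, (A3) holds and
$\Z^V/L(\cR)=\Z^d$.

{\sc Step 2.} Test (A2) as in the proof of \ref{axioms}. If the test
succeeds, accept $M$ and output $\cR$. Otherwise we obtain two distinct
reduced vectors $a,a'$ with $Ma=Ma'$. If both are supported on proper faces,
reject $M$. If not, one of the two supports contains an obstruction. It does
not yet belong to $\cR$, since $a$ and $a'$ are reduced. Add it and repeat
Step 2.

By \ref{unique}, a Fano matrix is never rejected. By \ref{axioms}, an
accepted matrix is a Fano matrix and the output is its complete list of
primitive relations. Step 2 is carried out at most $\kappa(M)+1$ times.
\end{pf}

\section{Fano polyhedra from directed graphs}

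\subsection{Graphs with two sinks}

\begin{dfn}\label{net}{\rm
Let $G$ be a finite connected directed graph without directed cycles, with
vertex set $W$ and arrow set $E$. Parallel arrows are allowed. For $u\in W$
let $\theta(u)$ be the number of arrows leaving $u$ minus the number of
arrows entering $u$. We call $G$ a {\bf network} if it has exactly two sinks
$t_0,t_1$, and $\theta(u)>0$ for all other vertices.}
\end{dfn}

For $b\in\R^E$ let $\partial b(u)$ be the outflow of $b$ at $u$ minus its
inflow. The integral circulations $\{b\in\Z^E:\partial b=0\}$ form a lattice
of rank $d=|E|-|W|+1$. Each arrow $e$ defines an element $v_e$ of the dual
lattice by $v_e(b)=b_e$. If $T$ is a spanning tree, the vectors $v_e$ with
$e\notin T$ form a basis of the dual lattice. In such a basis the matrix
$M(G)$ with columns $v_e$ $(e\in E)$ is totally unimodular
\cite[\S19.3]{schr}.

Let $P(G)$ be the convex hull of the $v_e$. The translation by $1_E$
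identifies its dual $\{b:\partial b=0,\ b_e\ge-1\}$ with
\[ \Delta(G)=\{b\in\R_{\ge0}^E:\ \partial b=\theta\}. \]
This set is bounded, because $G$ has no directed cycle. So $0$ is an
interior point of $P(G)$. The facets of $P(G)$ correspond to the vertices of
$\Delta(G)$, that is, to the points $b\in\Delta(G)$ whose support is a
forest. The facet corresponding to $b$ contains $v_e$ if and only if
$b_e=0$.

\begin{dfn}{\rm
A {\bf routing} $\varphi$ of a network is a choice of one outgoing arrow at
every vertex other than $t_0,t_1$. Let $W_i(\varphi)$ be the set of
vertices, including $t_i$, from which the chosen arrows lead to $t_i$. The
{\bf excess} of $\varphi$ is
\[ z(\varphi)=\sum_{u\in W_1(\varphi)}\theta(u). \]}
\end{dfn}

There is a unique vector $b^\varphi$ supported on the arrows of $\varphi$
with $\partial b^\varphi(u)=\theta(u)$ for all $u\ne t_0,t_1$. It is
positive on these arrows, and
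$\partial b^\varphi(t_1)=\theta(t_1)-z(\varphi)$. Hence $b^\varphi$ lies in
$\Delta(G)$ if and only if $z(\varphi)=0$.

\begin{prop}\label{criterion}
Let $G$ be a network for which the vectors $v_e$ are distinct and nonzero.
Then $M(G)$ is a Fano matrix if and only if $z(\varphi)\ne0$ for every
routing $\varphi$.
\end{prop}

\begin{pf}
If $z(\varphi)=0$, then $b^\varphi$ is a vertex of $\Delta(G)$ with $|W|-2$
nonzero coordinates. The corresponding facet of $P(G)$ contains $d+1$ of the
vectors $v_e$, so $M(G)$ is not a Fano matrix.

Assume that no routing has excess zero, and let $b$ be a vertex of
$\Delta(G)$. Since $\theta(u)>0$ for $u\ne t_0,t_1$, the support of $b$
contains an arrow leaving each such $u$. Hence every component of the forest
$(W,\supp b)$ contains a sink. If there were two components, the forest
would have $|W|-2$ arrows and would be a routing of excess zero. So
$\supp b$ is a spanning tree, and the vectors $v_e$ on the corresponding
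facet form a lattice basis. Thus $P(G)$ is a Fano polyhedron. The $v_e$ are
nonzero lattice points of it, so they are its vertices.
\end{pf}

\begin{prop}\label{count}
If $M(G)$ is a Fano matrix, then the number of facets of $P(G)$ equals
\[ \frac12\sum_\varphi|z(\varphi)|, \]
where $\varphi$ runs over all routings.
\end{prop}

\begin{pf}
Call two routings adjacent if they differ at exactly one vertex. The
routings adjacent to $\varphi$ correspond to the arrows $e=(u,w)$ not in
$\varphi$. The route from $w$ does not pass through $u$, since $G$ has no
directed cycle. So choosing $e$ at $u$ moves $u$, and all vertices routed
through $u$, to the side of $w$. The excess increases if $e$ goes from
$W_0(\varphi)$ to $W_1(\varphi)$, decreases if $e$ goes the other way, and
is unchanged otherwise. No arrow of $\varphi$ joins the two sides. By the
definition of $\theta$, it follows that
\begin{equation}\label{updown}
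\#\{\mbox{neighbours of larger excess}\}
-\#\{\mbox{neighbours of smaller excess}\}=-z(\varphi).
\end{equation}
Let $f$ be the number of unordered adjacent pairs whose excesses have
opposite signs. We sum (\ref{updown}) over all routings of negative excess.
Pairs of two such routings cancel, and no routing has excess zero. Hence
$f=\sum_{z(\varphi)<0}|z(\varphi)|$. In the same way
$f=\sum_{z(\varphi)>0}|z(\varphi)|$.

It remains to show that $f$ is the number of vertices of $\Delta(G)$. The
support of a vertex $b$ is a spanning tree with an arrow leaving every
vertex other than the sinks. So exactly one vertex has two outgoing arrows
$e,e'$ in it, and the tree is the union of a unique adjacent pair
$\varphi,\varphi'$. Consider the vectors supported on this tree which
satisfy the equations $\partial b(u)=\theta(u)$ for $u\ne t_0,t_1$. They
form a line, on which the inequalities $b_e,b_{e'}\ge0$ cut out the segment
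$[b^\varphi,b^{\varphi'}]$. Since $b$ is an interior point of this segment,
the two excesses have opposite signs.

Conversely, let $\varphi,\varphi'$ be adjacent with excesses of opposite
signs. Then the segment $[b^\varphi,b^{\varphi'}]$ meets $\Delta(G)$ in
exactly one point. The new arrow of $\varphi'$ joins $W_0(\varphi)$ and
$W_1(\varphi)$. So the support of this point is a spanning tree, and the
point is a vertex.
\end{pf}

For example, take three vertices, each with one arrow to $t_0$ and one to
$t_1$. The excesses are $\pm3$ (once each) and $\pm1$ (three times each). We
obtain the $6$ facets of the hexagon.

\subsection{Exact covers}

Let $r\ge2$, let $X$ be a set of $rq$ elements, and let $\cS$ be a family of
$m$ subsets of $X$, each with $r$ elements. An {\bf exact cover} consists of
$q$ members of $\cS$ whose union is $X$. We use two known facts. For $r=3$,
deciding whether an exact cover exists is NP-complete
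\cite[Problem SP2]{gj}. For $r=2$ the exact covers are the perfect matchings
of a graph, and counting them is \#P-hard \cite{val}. Discarding trivial
cases, we assume that $m>q$ and that every $x\in X$ lies in a positive
number $\delta(x)$ of members of $\cS$.

\begin{dfn}{\rm
Put $s=r+1$. The graph $G(\cS)$ has vertex set $X\cup\cS\cup\{t_0,t_1\}$ and
the following arrows:

\begin{center}
\begin{tabular}{|c|c|c|}\hline
from & to & number of arrows\\ \hline
$x\in X$ & each $S\in\cS$ containing $x$ & $3$\\ \hline
$S\in\cS$ & $t_1$ & $3(qs+r)$\\ \hline
$S\in\cS$ & $t_0$ & $3(m-q)s$\\ \hline
\end{tabular}
\end{center}}
\end{dfn}

We have $\theta(x)=3\delta(x)$, $\theta(S)=3ms$ and
$\theta(t_1)=-3m(qs+r)$. So $G(\cS)$ is a network of polynomial size. Every
arrow $e$ has a parallel arrow $e'$. The circulation $1_{\{e\}}-1_{\{e'\}}$
takes the value $1$ on $e$ and on no other arrow. Hence the vectors $v_e$
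are distinct and nonzero.

\begin{lem}\label{cover}
All excesses in $G(\cS)$ are divisible by $3$. The number of routings of
excess zero equals the number of exact covers multiplied by
\[ 3^{rq+m}\,(qs+r)^q\,\bigl((m-q)s\bigr)^{m-q}. \]
\end{lem}

\begin{pf}
Suppose that $W_1(\varphi)$ contains $j$ members of $\cS$. Since
$\sum_x\delta(x)=rm$, we have
\[ z(\varphi)=3\Bigl(ms\,(j-q)-\sum_{x\in X\cap W_0(\varphi)}\delta(x)\Bigr). \]
The last sum lies between $0$ and $rm$, and $rm<ms$. So $z(\varphi)=0$ if
and only if $j=q$ and $X\subset W_1(\varphi)$. In this case the $q$ members
of $\cS$ in $W_1(\varphi)$ form an exact cover.

Conversely, fix an exact cover. Each $x\in X$ must be routed to the unique
member of the cover which contains it. The members of the cover must be
routed to $t_1$, and the other members of $\cS$ to $t_0$. Only the choices
among parallel arrows remain, and they give the stated factor.
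\end{pf}

\begin{theo}\label{conp}
Deciding whether an integral matrix is a Fano matrix is coNP-complete. It
remains coNP-complete for totally unimodular matrices.
\end{theo}

\begin{pf}
If an admissible matrix is not a Fano matrix, then some facet is not a
lattice basis. The list of vertices of this facet is a certificate which can
be checked in polynomial time. So the problem lies in coNP.

By \ref{criterion} and \ref{cover}, the totally unimodular matrix
$M(G(\cS))$ is a Fano matrix if and only if $\cS$ has no exact cover. Taking
$r=3$, we obtain the hardness.
\end{pf}

\begin{dfn}{\rm
A {\bf construction scheme} consists of a class of Fano matrices, called
basic, and finitely many rules. Each rule specifies when a matrix is
obtained from a finite list of matrices and some auxiliary data. We require
that

(i) a matrix obtained by a rule from Fano matrices is a Fano matrix;

(ii) membership in the basic class, and every application of a rule, can be
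checked in polynomial time.

A {\bf derivation} of $M$ is a sequence of matrices ending in $M$, together
with the auxiliary data, in which each term is basic or is obtained by a
rule from earlier terms.}
\end{dfn}

Changes of basis and products are examples of rules. So are projective
bundles, blow-ups, blow-downs and flips, under any side conditions which
ensure (i) and (ii).

\begin{coro}\label{nogo}
Assume that ${\rm NP}\ne{\rm coNP}$. Then there is no construction scheme in
which every totally unimodular Fano matrix $M$ has a derivation whose total
bit size is bounded by a fixed polynomial in the size of $M$.
\end{coro}

\begin{pf}
A derivation of $M(G(\cS))$ would be a certificate of polynomial size,
checkable in polynomial time, that $\cS$ has no exact cover. A coNP-complete
problem would then lie in NP.
\end{pf}

The number of facets of a Fano polyhedron is the topological Euler number of
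the corresponding toric variety.

\begin{theo}\label{sharp}
Computing the Euler number of a toric Fano $d$-fold from its Fano matrix is
\#P-hard under Turing reductions, even for totally unimodular Fano matrices.
\end{theo}

\begin{pf}
Take $r=2$. For $p\in\{1,2\}$ let $G_p$ be obtained from $G(\cS)$ by adding
one vertex with $p$ arrows to $t_0$ and $p$ arrows to $t_1$. This is a
network. Its vectors $v_e$ are distinct and nonzero. For arrows with a
parallel copy this was shown above. The two new arrows of $G_1$ give
opposite vectors, and these are nonzero because $G(\cS)$ is connected.

A routing of $G(\cS)$ with excess $z$ extends to $p$ routings of $G_p$ with
excess $z+p$ and to $p$ routings with excess $z-p$. These numbers are
nonzero, since $3$ divides $z$. By \ref{criterion}, $M(G_p)$ is a Fano
matrix.

Let $A=\sum|z(\varphi)|$, where $\varphi$ runs over the routings of
$G(\cS)$, and let $B$ be the number of these routings with excess zero. By
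\ref{count}, the number of facets of $P(G_p)$ is
\[ f_p=\frac p2\sum_\varphi\bigl(|z(\varphi)+p|+|z(\varphi)-p|\bigr)
      =pA+p^2B . \]
Hence $B=(f_2-2f_1)/2$. By \ref{cover}, this determines the number of
perfect matchings.
\end{pf}

\begin{rem}{\rm
The Picard number of the variety defined by a Fano matrix $M(G)$ is $|W|-1$.
If we replace the factor $3$ in the definition of $G(\cS)$ by $3t$, the
excesses are multiplied by $t$ and the dimension grows, while $W$ stays the
same. So, for every fixed $\varepsilon>0$, Theorems \ref{conp} and
\ref{sharp} remain true for $d\times n$-matrices with
$n-d\le d^{\,\varepsilon}$. If $n-d$ is bounded, both problems can be solved
in polynomial time by inspecting all sets of $d$ columns.}
\end{rem}

\section{Isomorphisms}

\subsection{Reduction to and from graphs}

Two toric Fano $d$-folds are isomorphic as abstract varieties if and only if
their Fano polyhedra are equivalent under $GL(d,\Z)$
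\cite[Theorem 2.2.4]{bat4}.

\begin{theo}\label{gi}
The isomorphism problem for toric Fano $d$-folds is polynomially equivalent
to the isomorphism problem for finite graphs. This holds whether the
varieties are given by Fano matrices or by their primitive relations.
\end{theo}

\begin{pf}
Let $\Gamma$ be a finite simple graph. Take two symbols $x_u,x_u'$ for each
vertex $u$, three symbols $y_e,y_e',y_e''$ for each edge $e=\{u,w\}$, and
the relations
\[ x_u+x_u'=0,\qquad y_e+y_e'+y_e''=x_u+x_w . \]
Condition (A1) is clear, and (A2) is empty because the collections are
disjoint. For (A3), take the sum of the relations of the second kind and add
a large multiple of the sum of those of the first kind. By \ref{axioms} we
obtain a Fano polyhedron $P_\Gamma$. Its matrix in the basis
$\{x_u,y_e,y_e'\}$ is read off from the relations.

The graph can be recovered from $P_\Gamma$. Its vertices are the primitive
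collections with two elements, its edges are those with three elements, and
the right-hand sides give the incidence. Hence $P_\Gamma\cong P_{\Gamma'}$
if and only if $\Gamma\cong\Gamma'$.

For the opposite reduction we follow \cite{bdprs}. A Fano matrix can be
computed from the primitive relations in polynomial time, so we may start
with two Fano matrices $M_1,M_2$ of the same size. Their columns generate
$\Z^d$. Therefore any linear isomorphism which maps the columns of $M_1$
onto those of $M_2$ lies in $GL(d,\Z)$. Such an isomorphism exists if and
only if the row spaces of $M_1$ and $M_2$ agree after a permutation of
coordinates. This means that the orthogonal projections
\[ M_i^{T}(M_iM_i^{T})^{-1}M_i\qquad(i=1,2) \]
are conjugate by a permutation matrix. Regarding their entries as colours,
we obtain an isomorphism problem for coloured complete graphs, which reduces
to graph isomorphism in the standard way.
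\end{pf}

\subsection{Table of results}

In the table, $\kappa$ is the number of primitive collections. In all rows
but the first, the input is assumed to describe a Fano polyhedron.

\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
problem & matrix given & relations given & see\\ \hline
is it a Fano polyhedron? & coNP-complete & polynomial
  & \ref{conp}, \ref{axioms}\\ \hline
find the other description & polynomial in size and $\kappa$ & polynomial
  & \ref{algorithm}\\ \hline
isomorphism & GI-complete & GI-complete & \ref{gi}\\ \hline
Euler number & \#P-hard & not determined here & \ref{sharp}\\ \hline
\end{tabular}
\end{center}

\end{document}
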